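# Critical Probability Distributions of the order parameter at three loops: Ising and O(n) universality classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near criticality, the magnetization of a periodic Ising system of size $L$ follows a universal law that depends on $\zeta=L/\xi_\infty$, where $\xi_\infty$ is the bulk correlation length. Minus the logarithm of this law, the rate function, is known to second order in $\epsilon=4-d$ [arXiv:2501.18615]. We compute the third order as a function of the magnetization and of $\zeta$. The result consists of convergent theta-function integrals and absolutely convergent sums over $\mathbb Z^4$. It extends into the low-temperature phase, to $d=4$ and to the O($n$) model. We check it against the three-loop renormalization group functions, the bulk equation of state and the known form of the tails.

## I. Introduction

Fixed points of the renormalization group (RG) can be read as limit laws for sums of strongly correlated random variables, an idea due to Bleher and Sinai and to Jona-Lasinio [1]. The critical Ising model is the standard example. The probability distribution function (PDF) of its total spin is not Gaussian. For given boundary conditions it tends to a universal family of laws indexed by $\zeta$.

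Perturbative calculations of these laws rest on separating the zero mode of the field [2]. The one-loop PDF was obtained in Refs. [3,4], and Ref. [4] continued it below $T_c$. Sahu computed the two-loop term for the Ising [5] and O($n$) [6] models. He left open the third loop, the low-temperature side and the case $d=4$, for which Allais had given a one-loop result [7]. The functional RG offers a different approximation scheme [8], now carried to second order in derivatives [9]. To our knowledge, two loops is the highest perturbative order reached so far.

In this article we compute the three-loop term. Every three-loop graph that does not factorize can be written as a single sum over a momentum $p$, and its poles are fixed by the large-$p$ expansion of the summand. Such subtractions are familiar in thermal field theory [10]. On a cubic torus the required terms are isotropic, so their sums are values of an Epstein zeta function. We also need the one- and two-loop graphs to higher order in $\epsilon$. For these we give a representation exact in $d$, using theta functions as in Refs. [5,7,11].

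The main result is Eq. (20). We use the usual rules of dimensional regularization, and all statements concern coefficients of the perturbative series. We do not evaluate the sums numerically.

## II. Field Theoretic Formalism

We consider the $\phi^4$ theory on a periodic cube, renormalized by minimal subtraction (MS):

$$\mathcal H=\int\Big[\tfrac12Z_1(\nabla\hat\phi)^2+\tfrac12Z_2\,t\,\hat\phi^2+\tfrac1{4!}Z_4\,g\,\hat\phi^4\Big].\tag{1}$$

Write $\hat\phi=s+\varphi$ with $\int\varphi=0$. The PDF of the magnetization $s$ is proportional to $e^{-I}=\int D\varphi\,e^{-\mathcal H}$. Terms of the rate function $I$ that do not depend on $s$ are dropped.

We take $L=2\pi$, so that momenta lie in $\mathbb Z^d$. As in Ref. [5], sums are continued in $d$ by writing them in Schwinger parameters as $d$-th powers of theta functions. We define

$$\kappa=\frac\epsilon2,\quad N=\frac{\pi^{d/2}}{\Gamma(d/2)},\quad u=\frac{Ng}{(2\pi)^d},\quad w=gs^2,\quad r=t+\frac w2,\quad \oint_p=\frac1N\sum_{p\ne0}.\tag{2}$$

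We write $y=p^2$ and $\zeta_k=\zeta_R(k)$ for values of the Riemann function. Primes denote $\partial/\partial r$.

The coupling $u$ is that of Ref. [5], taken at the scale $\mu=\rho/L$ with $\rho^\epsilon=\pi^2/N$. The variables $\zeta$ and $x=\sqrt{u_*}\,\tilde s$ of Ref. [5] are defined at $\mu=1/L$. At the fixed point $t\propto\mu^{2-1/\nu}$ and $gs^2\propto\mu^{\epsilon-\eta}$, so

$$t=\pm\rho^{2-1/\nu}\,\frac{|\zeta|^{1/\nu}}{4\pi^2},\qquad w=4\rho^{\epsilon-\eta}x^2,\tag{3}$$

where the sign is that of $T-T_c$.

The loop expansion is made around $\varphi=0$. At tree level,

$$\mathcal H[s+\varphi]-\mathcal H[s]=\int\Big[\tfrac12(\nabla\varphi)^2+\tfrac12\big(t+\tfrac w6\big)\varphi^2+\tfrac g{24}(\hat\phi^2-s^2)^2\Big].$$

Since $\int(\nabla\varphi)^2\ge\int\varphi^2$, the uniform configuration is the unique global minimum at fixed $s$ whenever

$$t+w/6>-1.\tag{4}$$

We work in this domain, where also $r>-1$. For $t>-1$ it contains every magnetization. For lower $t$ it contains the peaks $w\simeq-6t$ and all larger fields.

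The propagator is $G(p)=1/(y+r)$ for $p\neq0$, with $G(0)=0$. One-particle reducible graphs therefore vanish. After $Z_1$ is absorbed into $\varphi$, the bare parameters are $r_0=(Z_2t+Z_4w/2)/Z_1$, $u_0=uZ_4/Z_1^2$ and $w_0=wZ_4/Z_1$. Then

$$\frac IN=\frac1u\Big(Z_2\frac{tw}2+Z_4\frac{w^2}{24}\Big)+\frac{J_0}2+u_0\Big(\frac{T_0^2}8-\frac{w_0S_0}{12}\Big)+u_0^2V_3+\dots,\tag{5}$$

$$V_3=\frac{T_0^2T_0'}{16}-\frac{w_0T_0S_0'}{24}-\frac{E_0}{48}+\frac{w_0F_0}8-\frac{w_0^2K_0}{16}-\frac{w_0^2M_0}{24},\tag{6}$$

with all sums taken at mass $r_0$. They are built from the bubble and the kite,

$$B(p)=\oint_qG(q)G(p-q),\qquad C(p)=\oint_k\oint_lG(k)G(p-k)G(l)G(p-l)G(k-l),$$

as follows:

$$J_0=\oint\ln(1+r/y),\quad T_0=\oint G,\quad S_0=\oint GB,\quad E_0=\frac{B(0)^2}N+\oint B^2,$$

$$F_0=\oint GB^2,\qquad K_0=\oint G^2B^2,\qquad M_0=\oint GC.$$

Here $S_0$ is the sunset, $E_0$ the basketball and $M_0$ the tetrahedron.

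## III. Renormalized Loop Expansion of the Rate Function

The two-loop MS constants are [12]

$$Z_1=1-\frac{u^2}{12\epsilon},\quad Z_2=1+\frac u\epsilon+u^2\Big(\frac2{\epsilon^2}-\frac1{2\epsilon}\Big),\quad Z_4=1+\frac{3u}\epsilon+u^2\Big(\frac9{\epsilon^2}-\frac3\epsilon\Big).$$

They give $u_0=u+3u^2/2\kappa$, $u_0w_0=uw(1+3u/\kappa)$ and $r_0=r+uR_1+u^2R_2$, where

$$R_1=\frac{r+w}{2\kappa},\qquad R_2=r\Big(\frac1{2\kappa^2}-\frac5{24\kappa}\Big)+w\Big(\frac7{8\kappa^2}-\frac5{8\kappa}\Big).$$

From now on all sums are taken at mass $r$.

### A. One-Loop Calculation

Let $\vartheta(a)=\sum_{j\in\mathbb Z}e^{-aj^2}$ and

$$h(a)=e^{-ra}\big[\vartheta^d(a)-1\big]-\Big(\frac\pi a\Big)^{d/2}\big(1-rae^{-a}\big),\qquad \hat T=\frac1N\int_0^\infty h(a)\,da.\tag{7}$$

The integral converges for $2<d<6$ and $r>-1$. The subtracted pure power is scaleless, so $T_0=\hat T-rB_*$ with $B_*=\Gamma(2-\kappa)\Gamma(\kappa)$. The renormalized sums are

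$$T\equiv T_0+\frac r\kappa=\hat T+r\big(1-\zeta_2\kappa+\zeta_2\kappa^2\big)+O(\kappa^3),\qquad J=\int_0^rT\,dr.\tag{8}$$

The one-loop term of $I/N$ is $J/2$.

### B. Two-Loop Calculation

The terms of order $u$ in Eq. (5) combine into

$$f_2=\frac{T^2}8-\frac{wS}{12},\qquad S\equiv S_0-\frac{3T_0}\kappa-\frac{3r}2\Big(\frac1{\kappa^2}-\frac1\kappa\Big).\tag{9}$$

Introduce Schwinger parameters $a_1,a_2,a_3$, with $a_{ij}=a_i+a_j$, $\Sigma=a_1+a_2+a_3$ and $\mathcal U=a_1a_2+a_2a_3+a_3a_1$. Set

$$\Theta=\sum_{j_1+j_2+j_3=0}e^{-\sum_ka_kj_k^2},\qquad W=\Theta^d-\sum_{i<j}\vartheta^d(a_{ij})+2,$$

where the $j_k$ are integers. By inclusion and exclusion, $W$ is the Gaussian sum over three nonzero momenta that add up to zero. Define

$$\hat S=\frac1{N^2}\int_{\mathbb R_+^3}d^3a\,\Big[e^{-r\Sigma}W-\frac{\pi^d}{\mathcal U^{d/2}}\Big(1-r\sum_ka_ke^{-a_k}\Big)-\sum_k\Big(\frac\pi{a_{ij}}\Big)^{d/2}e^{-a_{ij}}h(a_k)\Big],\tag{10}$$

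where $\{i,j,k\}=\{1,2,3\}$ in the last sum. Appendix A shows that $\hat S$ converges absolutely for $3<d<5$ and $r>-1$, and that

$$S=\hat S-3(1-\zeta_2\kappa)\hat T-3r\big[\zeta_2-(\zeta_2+\zeta_3)\kappa\big]+O(\kappa^2).\tag{11}$$

The $\epsilon$ expansions of $\hat T$ and $\hat S$ follow by differentiating with respect to $d$ under the integral sign. No power of $1/r$ appears, so these expressions are regular through $r=0$.

### C. Three-Loop Calculation

The loop terms of order $u^2$ in Eq. (5) are

$$V_3+\frac{R_2T_0}2+\frac{R_1^2T_0'}4+\frac{3T_0^2}{16\kappa}+\frac{R_1T_0T_0'}4-\frac{wS_0}{4\kappa}-\frac{wR_1S_0'}{12}.$$

Put $B=b+1/\kappa$, so that $b$ is finite and $b(0)=-T'$. Let $E_b,F_b,K_b$ be the sums with $B$ replaced by $b$. Using $\oint1=-1/N$, we have

$$E_0=E_b+\frac{2T_0^2}\kappa,\qquad F_0=F_b+\frac{2S_0}\kappa-\frac{T_0}{\kappa^2},\qquad K_0=K_b-\frac{2S_0'}{3\kappa}+\frac{T_0'}{\kappa^2}.$$

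With Eqs. (8) and (9), the order $u^2$ becomes, exactly in $d$,

$$\frac{T^2T'}{16}-\frac{wTS'}{24}-\frac{E_b}{48}+\frac{wF_b}8-\frac{w^2K_b}{16}-\frac{w^2M_0}{24}+Q,\tag{12}$$

$$Q=\frac{T^2}{12\kappa}-rT\Big(\frac1{24\kappa^2}+\frac5{48\kappa}\Big)+\frac{wT}4\Big(\frac1{\kappa^2}-\frac1\kappa\Big)-\frac5{48}(r^2+3rw)\Big(\frac1{\kappa^3}-\frac1{\kappa^2}\Big).\tag{13}$$

It remains to extract the poles of four single sums. Let $f$ be a function on $\mathbb Z^4\setminus\{0\}$ that differs from $f_{\rm as}=\sum_{j\le2}\sum_kf_{jk}\,y^{-j}\ln^ky$ by an absolutely summable remainder. Its finite part is

$$\mathrm{Pf}\,f=\frac1{\pi^2}\sum_{p\ne0}(f-f_{\rm as})+\sum_{j,k}f_{jk}z_{jk},\qquad z_{jk}=(-\partial_z)^k\Big[\mathcal Z(z)-\frac{\delta_{j2}}{z-2}\Big]_{z=j}.\tag{14}$$

By Jacobi's four-square theorem, the zeta function here is

$$\mathcal Z(z)=\frac1{\pi^2}\sum_{p\neq0}y^{-z}=\frac8{\pi^2}\big(1-4^{1-z}\big)\zeta_R(z)\zeta_R(z-1).$$

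Appendix B shows that at $d=4$

$$T=\mathrm{Pf}\,G,\qquad S=\mathrm{Pf}(Gb)-r,\qquad b(p)=z_{20}+\frac1{\pi^2}\sum_{q\ne0}\Big[G(q)G(p-q)-\frac1{|q|^4}\Big].\tag{15}$$

It also gives the large-$p$ forms that determine $f_{\rm as}$. Up to logarithms in the remainders, $C=6\zeta_3/y+O(y^{-2})$ and

$$b=1-\ln y+\frac{2T-2r(1+\ln y)}y+\frac{r^2(2\ln y-1)-2rT}{y^2}+O(y^{-3}).\tag{16}$$

The poles of the four sums that multiply $T$ cancel those of $Q$. The remaining poles are polynomial in $t$ and $w$ and are removed by $Z_2$ and $Z_4$. The finite parts are

$$\begin{aligned}E&=\mathrm{Pf}(b^2)+\frac{T'^2}{\pi^2}-\frac92rT+\frac{59}{12}r^2,\\ F&=\mathrm{Pf}(Gb^2)+4T+\Big(2\zeta_3-\frac{16}3\Big)r,\\ K&=\mathrm{Pf}(G^2b^2)+\frac23\zeta_3,\\ M&=\mathrm{Pf}(GC)+3\zeta_4.\end{aligned}\tag{17}$$

The renormalized three-loop term, with every function taken at $d=4$, is therefore

$$f_3=\frac{T^2T'}{16}-\frac{wTS'}{24}-\frac E{48}+\frac{wF}8-\frac{w^2K}{16}-\frac{w^2M}{24}.\tag{18}$$

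In the scaling limit the coupling takes its fixed-point value [12]

$$u_*=\frac\epsilon3+\frac{17}{81}\epsilon^2+\Big(\frac{709}{17496}-\frac4{27}\zeta_3\Big)\epsilon^3+O(\epsilon^4).\tag{19}$$

With $t$ and $w$ given by Eq. (3), the universal rate function in the domain (4) is

$$\boxed{\,I_\zeta(x)=\frac N{u_*}\Big[\frac{tw}2+\frac{w^2}{24}+\frac{u_*}2J+u_*^2f_2+u_*^3f_3+O(\epsilon^4)\Big].}\tag{20}$$

Write $J=\sum_k\epsilon^kJ^{(k)}$ and $f_2=\sum_k\epsilon^kf_2^{(k)}$, using Eqs. (7)–(11). The new term of the bracket is

$$\epsilon^3\Big[\frac{J^{(2)}}6+\frac{17J^{(1)}}{162}+\Big(\frac{709}{34992}-\frac{2\zeta_3}{27}\Big)J^{(0)}+\frac{f_2^{(1)}}9+\frac{34f_2^{(0)}}{243}+\frac{f_3}{27}\Big].\tag{21}$$

As an application, consider the value $\zeta_c$ at which the PDF changes from two peaks to one. Solving $\partial_wI=0$ at $w=0$ order by order gives

$$t_c=-\frac{u_*}2T+\frac{u_*^2}6S+u_*^3\Big(\frac{E'}{48}-\frac{T'S}{12}-\frac F4\Big)+O(\epsilon^4).\tag{22}$$

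All functions are taken at $r=0$, and $\zeta_c$ follows from Eq. (3). Since $T(0)=\mathcal Z(1)=-8\ln2/\pi^2$ at $d=4$, the leading term is $t_c=4\epsilon\ln2/3\pi^2$.

### D. The Large Field Behaviour

At large $r$ the sums reduce to bulk integrals and zero-mode corrections, which are computed in Appendix C. At $\zeta=0$ the logarithms in Eq. (20) combine, to the order calculated, into

$$I_0(x)\simeq a\,x^{\delta+1}-\psi\ln x+\text{const},\tag{23}$$

where $a$ is a constant and

$$\delta=3+\epsilon+\frac{25}{54}\epsilon^2+\frac{539}{2916}\epsilon^3,\qquad\psi=1+\frac\epsilon2+\frac{25}{108}\epsilon^2.$$

This is the known series for $\delta$ [13], and $\psi=(\delta-1)/2$, as predicted in Ref. [14]. Each relation holds one order beyond its verification in Ref. [5]. The second one tests the finite-size terms of $f_3$.

## IV. Comparison with Known Results

**RG functions.** The three-loop counterterms are an output of the calculation. Equation (B6) requires the following $u^3$ coefficients:

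$$Z_2:\ \frac{14}{3\epsilon^3}-\frac{61}{18\epsilon^2}+\frac{29}{24\epsilon},\qquad Z_4:\ \frac{27}{\epsilon^3}-\frac{62}{3\epsilon^2}+\frac{49+32\zeta_3}{8\epsilon}.$$

These are the known constants [12]. Together with the simple pole $u^3/24\epsilon$ of $Z_1$, they give the three-loop coefficient $145/8+12\zeta_3$ of the beta function.

**Bulk integrals.** Let $\ell=\ln r$ and $\lambda=\frac2{\sqrt3}\sum_{k\ge1}k^{-2}\sin\frac{k\pi}3=1.17195\ldots$ The bulk limits of $S$, $E$ and $F$ in Eq. (C1) agree with the equal-mass integrals $I$, $E$ and $G$ of Martin and Robertson [15], whose logarithm is $\ell+1$. This tests the constants added to $E$ and $F$ in Eq. (17).

**Equation of state.** In the bulk, $\partial_wf_3$ at fixed $t$ contains the term $w^2(\ell^2-1-2\lambda+4\zeta_3)/32r$. At $w=6$ it contributes $\epsilon^3(\ell^2-1-2\lambda+4\zeta_3)/12r$ to the equation of state. This is the pole term of the known third-order result, Eq. (3.1) of Guida and Zinn-Justin [13].

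**Lower orders.** Expanding $N$ and $\rho$ in Eq. (20) reproduces the one-loop term of Ref. [5]. The two-loop term is built from the same graphs and counterterms as there. In a comparison, the constant $A$ of Ref. [5] should be read as $-\lambda$, in agreement with Eq. (5.9) of Ref. [15]. The integral printed for it equals $+\lambda$.

### An aside: four dimensions

The renormalization above did not use $u=u_*$. Equation (20) therefore holds at $\epsilon=0$, with $N=\pi^2$ and with $u_*$ replaced by the running coupling $u(L)\simeq1/(3\ln L)$. At $t=0$, set $w=\sqrt{24u}\,\xi^2/\pi$, where $\xi$ is the rescaled magnetization. Then

$$I=\xi^4-\frac{4\sqrt6\,\ln2}\pi\sqrt u\,\xi^2+\dots$$

The quartic limit is known [7]; see also Ref. [16]. The first omitted loop contributes $u^3$ times a function that is regular at $w=0$, so its field-dependent part is $O(u^{7/2})$. Equation (20) thus fixes the critical PDF at fixed $\xi$ through order $u(L)^3$. For $d<4$, the same counting fixes moment ratios such as the Binder cumulant through order $\epsilon^3$ in powers of $\sqrt\epsilon$.

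## V. Conclusions

We have obtained the rate function of the Ising class through order $\epsilon^3$, one order beyond Ref. [5]. In the low-temperature part of the domain (4), and in four dimensions, this adds two orders to the earlier results. Appendix D gives the three-loop rate function of the O($n$) model.

Two limitations remain. Outside the domain (4), nonuniform configurations may dominate, and we make no claim there. We have also not compared Eq. (20) with Monte Carlo data. The series is expected to be asymptotic, so an improvement at $\epsilon=1$ may require resummation.

## Appendix A: The sunset

**Convergence.** By symmetry, take $a_1\le a_2\le a_3$ in Eq. (10). For $a_2\le1$, Poisson summation in the loop formed by lines 1 and 2 gives

$$\Theta^d=\Big(\frac\pi{a_{12}}\Big)^{d/2}\vartheta^d(\sigma)\big[1+O(e^{-\pi^2/a_{12}})\big],\qquad\sigma=\frac{\mathcal U}{a_{12}}=a_3+\frac{a_1a_2}{a_{12}}.$$

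The coefficient of $(\pi/a_{12})^{d/2}$ in the integrand is then

$$\Psi=e^{-r\Sigma}\big[\vartheta^d(\sigma)-1\big]-\Big(\frac\pi\sigma\Big)^{d/2}\Big(1-r\sum_ka_ke^{-a_k}\Big)-e^{-a_{12}}h(a_3).$$

It vanishes at $a_1=a_2=0$, by the definition of $h$. There are three regions.

1. For $a_3\le1$, we have $e^{-r\Sigma}-1+r\sum_ka_ke^{-a_k}=O(\Sigma^2)$. Hence $\Psi=O(a_2a_3^{1-d/2})$. The other terms of the integrand are $O\big(a_3^{-d/2}(1+a_1^{2-d/2})\big)$. Both contributions are integrable for $d<5$.
2. For $a_2\le1\le a_3$, we have $\Psi=O(a_2a_3^{-d/2})$, and the other terms decay exponentially in $a_3$.
3. For $a_2\ge1$, we have $W=O(e^{-\Sigma})$, because $W$ is a power series in the $e^{-a_k}$ that vanishes when any of them does. This suffices for $r>-1$. The terms containing $h$ are integrable, and so is $\mathcal U^{-d/2}\le(a_2a_3)^{-d/2}$ for $d>3$.

**The subtractions.** For $3<d<4$, the continued sunset is $S_0=N^{-2}\int d^3a\,[e^{-r\Sigma}W-\pi^d\mathcal U^{-d/2}]$. The massless bubble in infinite volume equals $(c/\kappa)y^{-\kappa}$, with

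$$c=\frac{\Gamma(2-\kappa)\Gamma(1+\kappa)\Gamma(1-\kappa)^2}{\Gamma(2-2\kappa)}=\frac{1-\kappa}{1-2\kappa}\big[1-2\zeta_3\kappa^3+O(\kappa^4)\big].\tag{A1}$$

The remaining subtractions in Eq. (10) can now be integrated:

$$S_0=\hat S+3B_*\hat T-3rS_*,\qquad S_*=\frac c\kappa\int_0^\infty\frac{y^{1-2\kappa}dy}{(1+y)^2}=\frac c\kappa\,\Gamma(2-2\kappa)\Gamma(2\kappa).$$

Up to relative corrections $O(\kappa^4)$,

$$B_*=\frac{1-\kappa}\kappa(1+\zeta_2\kappa^2),\qquad S_*=\frac{1-\kappa}{2\kappa^2}(1+4\zeta_2\kappa^2-2\zeta_3\kappa^3).$$

Substitution in Eq. (9) gives Eq. (11).

## Appendix B: The three-loop sums

**A summation rule.** Let $X=y^{-\kappa}$. Suppose that $f$ is finite as $\kappa\to0$ and equals $\sum_{j\le2}y^{-j}P_j(X)$ up to a summable remainder. The $P_j$ are polynomials whose coefficients may have poles in $\kappa$. Then

$$\oint f=\langle P_2\rangle+\mathrm{Pf}\,f+O(\kappa),\qquad\langle P\rangle\equiv\frac1\kappa\int_0^1P(X)\,dX.\tag{B1}$$

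To see this, note first that the sum of the remainder has no divergence and can be taken at $d=4$. The other terms are values of

$$\mathcal Z_d(z)=\oint y^{-z}=\frac1{N\Gamma(z)}\int_0^\infty a^{z-1}\big[\vartheta^d(a)-1\big]da.$$

Poisson summation shows that $\mathcal Z_d(0)=-1/N$ and that $\mathcal Z_d(z)-1/(z-d/2)$ is analytic in $z$ and $d$. For the monomial $y^{-2}X^k$, the pole term equals $1/[(k+1)\kappa]=\langle X^k\rangle$.

Now write $P_j=\sum_kp_kX^k$, and let $\Phi$ be the part of $\mathcal Z_d$ that is regular near $z=j$. Then

$$\sum_kp_k\Phi(j+k\kappa)=\sum_m\frac{\mu_m}{m!}\Phi^{(m)}(j),\qquad\mu_m=\sum_kp_k(k\kappa)^m.$$

Since $P_j=\sum_m\mu_m(-\ln y)^m/m!$, the $\mu_m$ tend to $(-1)^mm!f_{jm}$. This gives the last term of Eq. (14), and Eq. (B1) follows.

**The bubble at large momentum.** Split the sum over $q$ smoothly into neighbourhoods of $q=0$ and $q=p$, of size comparable to $|p|$, and the rest. In the rest, Poisson summation replaces the sum by an integral, with an error smaller than any power of $1/y$. In each neighbourhood the other propagator can be Taylor expanded. In dimensional regularization this leaves the usual hard and soft contributions [17].

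The hard contribution is the bulk integral expanded in $r$:

$$\frac{cX}\kappa\Big[1+2(1-2\kappa)\frac ry-2(1-4\kappa^2)\frac{r^2}{y^2}+\dots\Big].$$

The soft contribution is

$$2\oint_qG(q)\Big[\frac1y-\frac{q^2+r}{y^2}+\frac{4(p\cdot q)^2}{y^3}+\dots\Big].$$

Odd terms vanish by parity. Cubic symmetry gives $\oint_qG\,q_\mu q_\nu=-\delta_{\mu\nu}(1/N+rT_0)/d$, so the anisotropy starts at order $y^{-3}$. With $v=4/d$, we obtain $b=b_0+b_1/y+b_2/y^2+\dots$, where

$$\begin{aligned}b_0&=\frac{cX-1}\kappa,\qquad b_1=\frac{2r}\kappa\big[(1-2\kappa)cX-1\big]+2T,\\ b_2&=-\frac{2r^2}\kappa\big[(1-4\kappa^2)cX-v\big]-2vrT-\frac{v\kappa}N.\end{aligned}\tag{B2}$$

The limit $\kappa\to0$ is Eq. (16).

**The kite at large momentum.** Its leading term is the massless bulk kite. Every region with a soft line is smaller by a factor $1/y$, up to logarithms. With the measure $e^{\gamma_E\kappa}d^dk/\pi^{d/2}$ for each loop, the massless kite is $y^{-1-2\kappa}[6\zeta_3+(12\zeta_3+9\zeta_4)\kappa+\dots]$ [18]. Our measure multiplies this by $1-2\kappa+\dots$, so $C\simeq(6\zeta_3+9\zeta_4\kappa)X^2/y$. Equation (B1) gives

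$$M_0=\frac{2\zeta_3}\kappa+3\zeta_4+\mathrm{Pf}(GC)+O(\kappa).\tag{B3}$$

**The poles.** The polynomials $P_2$ are

$$Gb:\ b_1-rb_0,\qquad b^2:\ b_1^2+2b_0b_2,\qquad Gb^2:\ 2b_0b_1-rb_0^2,\qquad G^2b^2:\ b_0^2.\tag{B4}$$

We use $c=1+\kappa+2\kappa^2+(4-2\zeta_3)\kappa^3+\dots$ and leave $T$ unexpanded. Up to $O(\kappa)$,

$$\begin{aligned}\langle b_0\rangle&=-\tfrac1{2\kappa^2}+\tfrac1{2\kappa}+1,\qquad\langle b_1\rangle=-r\big(\tfrac1{\kappa^2}+\tfrac1\kappa\big)+\tfrac{2T}\kappa,\\ \langle b_0^2\rangle&=\tfrac1{3\kappa^3}-\tfrac1{3\kappa^2}-\tfrac1{3\kappa}+\tfrac23\zeta_3,\\ \langle b_0b_1\rangle&=r\big(\tfrac2{3\kappa^3}-\tfrac4{3\kappa}-\tfrac83+\tfrac43\zeta_3\big)+T\big(-\tfrac1{\kappa^2}+\tfrac1\kappa+2\big),\\ \langle b_1^2\rangle&=r^2\big(\tfrac4{3\kappa^3}+\tfrac4{3\kappa^2}+\tfrac4{3\kappa}+\tfrac83\zeta_3\big)-4rT\big(\tfrac1{\kappa^2}+\tfrac1\kappa\big)+\tfrac{4T^2}\kappa,\\ 2\langle b_0b_2\rangle&=r^2\big(-\tfrac4{3\kappa^3}+\tfrac1{3\kappa^2}-\tfrac5{6\kappa}+\tfrac{59}{12}-\tfrac83\zeta_3\big)+rT\big(\tfrac2{\kappa^2}-\tfrac1\kappa-\tfrac92\big)+\tfrac1N\big(\tfrac1\kappa-\tfrac12\big).\end{aligned}\tag{B5}$$

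The very last term does not depend on the field and is dropped. The first line, with Eq. (9), gives $S=\mathrm{Pf}(Gb)-r$. The rest of Eq. (15) is Eq. (B1) applied to $T_0$ and $B$. The terms of order $\kappa^0$ give Eq. (17).

In Eq. (12), the poles multiplying $T^2$, $rT$ and $wT$ cancel those of $Q$. What remains is

$$r^2\Big(-\frac5{48\kappa^3}+\frac5{72\kappa^2}-\frac1{96\kappa}\Big)+rw\Big(-\frac3{16\kappa^3}+\frac{17}{48\kappa^2}-\frac7{24\kappa}\Big)+\frac{w^2}{48}\Big(-\frac1{\kappa^3}+\frac1{\kappa^2}+\frac{1-4\zeta_3}\kappa\Big).\tag{B6}$$

With $r=t+w/2$, the $tw$ and $w^2$ terms determine the counterterms quoted in Sec. IV.

## Appendix C: Large fields

Write $G=(y+r)^{-1}-\delta_{p,0}/r$. Sums that include the zero mode equal the bulk integrals up to terms exponentially small in $\sqrt r$.

**Bulk terms.** At $d=4$ the sum $\oint$ becomes $\int y\,dy$, and Pf becomes the constant term at large upper cutoff. With $y=4r\sinh^2(\theta/2)$, the bubble is $b=1-\ell-\theta\coth(\theta/2)$. Expanding in $e^{-\theta}$ gives the following values at $r=1$. The last row also uses an integration by parts, with $\partial_yb=-(y+2+2b)/[y(y+4)]$.

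| $f$ | $\mathrm{Pf}\int fb\,dy$ | $\mathrm{Pf}\int fb^2dy$ |
|---|---|---|
| $y$ | $-5/2$ | $-27/2$ |
| $1$ | $-2$ | $16\zeta_3-8$ |
| $(1+y)^{-1}$ | $-3\lambda$ | $12\zeta_3-6\lambda$ |
| $(1+y)^{-2}$ | $1-2\lambda$ | $1-10\lambda+\frac{32}3\zeta_3$ |

Rescaling $y$ and the cutoff by $r$, we find $T=r\ell$ and

$$\begin{aligned}S&=r\big(3\lambda-3+3\ell-\tfrac32\ell^2\big),\qquad E=r^2\big(-\tfrac{103}{12}-\tfrac32\ell+5\ell^2-2\ell^3\big),\\ F&=r\big[6\lambda+6\zeta_3-\tfrac{40}3+(13-6\lambda)\ell-5\ell^2+\ell^3\big],\\ K&=2\zeta_3+4\lambda-1+(1+2\lambda)\ell-\tfrac13\ell^3,\qquad M=\text{const}-6\zeta_3\ell.\end{aligned}\tag{C1}$$

The logarithms at higher order in $\kappa$ follow from $T_0=-\pi r^{1-\kappa}/\sin\pi\kappa$ and $S_0\propto r^{1-2\kappa}$. At $t=0$, where $w=2r$, the bracket of Eq. (20) is $\frac{r^2}6(1+u\phi_1+u^2\phi_2+u^3\phi_3)$, with

$$\begin{aligned}\phi_1&=\tfrac32\Big[\ell-\tfrac12-\kappa\big(\tfrac{\ell^2-\ell}2+\tfrac14+\zeta_2\big)+\kappa^2\big(\tfrac{\ell^3}6-\tfrac{\ell^2}4+(\tfrac14+\zeta_2)\ell\big)\Big],\\ \phi_2&=\tfrac94\ell^2-3\ell+3-3\lambda+\kappa\big[-\tfrac94\ell^3+3\ell^2+(6\lambda-6-\tfrac92\zeta_2)\ell\big],\\ \phi_3&=\tfrac{27}8\ell^3-\tfrac{31}4\ell^2+\big(\tfrac{291}{16}-\tfrac{27}2\lambda+6\zeta_3\big)\ell.\end{aligned}$$

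Constants that contribute at order $\epsilon^3$ are omitted, as they only change the amplitude. At $u=u_*$, the series equals a constant times $\exp[\ell(\kappa+\frac{25}{27}\kappa^2+\frac{539}{729}\kappa^3)]$ through third order. Since $r\propto x^2$, this gives $\delta$.

**Zero-mode terms.** The corrections of order $1/N$, multiplied by $N$, are

$$\Delta J=-\ell,\quad\Delta T=-\frac1r,\quad\Delta S=\frac{3T'}r,\quad\Delta E=-\frac{4S}r,\quad\Delta F=\frac{4S'-3T'^2}{3r},\quad\Delta K=\frac{2\ell-T'^2}{r^2}.$$

Here constants are omitted from $\Delta J$, $\Delta E$ and $r^2\Delta K$, and $r^2\Delta M$ is constant. Higher orders in $1/N$ vanish as $r\to\infty$. At $w=2r$ these terms add to $I$, up to a constant,

$$-\frac\ell2-\frac u4\Big[3\ell-\kappa\Big(\frac32\ell^2+2\ell\Big)\Big]-u^2\Big(\frac9{16}\ell^2+\frac38\ell\Big).$$

At $u=u_*$ the $\ell^2$ terms cancel, leaving $-\frac\ell2(1+\kappa+\frac{25}{27}\kappa^2)$. This gives $\psi$.

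## Appendix D: The O(n) model

For the interaction $g(\hat{\boldsymbol\phi}^2)^2/4!$ there is one longitudinal mode, with $r_L=t+w/2$. There are $m=n-1$ transverse modes, with $r_T=t+w/6$. Equations (3) and (4) keep their form. We label functions by the masses of their lines.

The sunset $S_{abc}$ is given by Eqs. (10) and (11), with the mass $r_k$ attached to $a_k$. In Eq. (11), $3r$ and $3\hat T$ become sums over the three lines. For the mixed bubble $b_{ab}$, the coefficient $b_0$ is unchanged, and $b_1$ follows from $2r\to r_a+r_b$ and $2T\to T_a+T_b$. The coefficient $b_2$ is needed only for equal masses.

Once the bubbles are subtracted, the remaining MS counterterms of each graph are pure poles times masses and tadpoles [15]. They therefore delete the pole terms of Eq. (B5), as in the Ising case. This leaves

$$\begin{aligned}E_{ab}&=\mathrm{Pf}(b_{aa}b_{bb})+\frac{T_a'T_b'}{\pi^2}-\frac94(r_aT_a+r_bT_b)+\frac83\zeta_3r_ar_b+\Big(\frac{59}{24}-\frac43\zeta_3\Big)(r_a^2+r_b^2),\\ F_{a|bc|de}&=\mathrm{Pf}(G_ab_{bc}b_{de})+\sum_{i=b,c,d,e}\Big[T_i+\frac23(\zeta_3-2)r_i\Big]-\frac23\zeta_3r_a,\\ K_{a|bc|de}&=\mathrm{Pf}(G_a^2b_{bc}b_{de})+\frac23\zeta_3.\end{aligned}$$

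The tetrahedra are given by Eq. (17) with the appropriate masses. In $M_L$ all lines are longitudinal. In $M_\triangle$ and $M_\square$ the transverse lines form a triangle and a four-cycle, respectively.

The quartic vertex is $\frac g3(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. The cubic vertices are $gs$ for $LLL$ and $gs/3$ for $LTT$. Define

$$\Pi_L=\frac{T_L}2+\frac m6T_T,\qquad\Pi_T=\frac{T_L}6+\frac{m+2}6T_T,\qquad\bar S=S_{LLL}+\frac m3S_{LTT}.$$

Equation (20) then holds with the O($n$) fixed point [12], with $J=J_L+mJ_T$, and with

$$f_2=\tfrac14(T_L\Pi_L+mT_T\Pi_T)-\tfrac w{12}\bar S,$$

$$\begin{aligned}f_3={}&\tfrac14\big(T_L'\Pi_L^2+mT_T'\Pi_T^2\big)-\tfrac w{12}\big(\Pi_L\partial_{r_L}+\Pi_T\partial_{r_T}\big)\bar S\\&-\tfrac1{48}\Big[E_{LL}+\tfrac{2m}3E_{LT}+\tfrac{m(m+2)}3E_{TT}\Big]\\&+\tfrac w8\Big[F_{L|LL|LL}+\tfrac{2m}9F_{L|LL|TT}+\tfrac{m(m+2)}{27}F_{L|TT|TT}+\tfrac{4m}{27}F_{T|LT|LT}\Big]\\&-\tfrac{w^2}{16}\Big[K_{L|LL|LL}+\tfrac{2m}9K_{L|LL|TT}+\tfrac{m^2}{81}K_{L|TT|TT}+\tfrac{4m}{81}K_{T|LT|LT}\Big]\\&-\tfrac{w^2}{24}\Big[M_L+\tfrac{4m}{27}M_\triangle+\tfrac m{27}M_\square\Big].\end{aligned}$$

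As a check, the simple poles of Eqs. (B3) and (B5), summed with these weights, give the $u^3/\epsilon$ coefficients

$$Z_2:\ \frac{(n+2)(31n+230)}{648},\qquad Z_4:\ \frac{35n^2+942n+2992}{648}+\frac4{27}(5n+22)\zeta_3.$$

These are the known values [12].
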